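# A short proof of the efficiency of the maximum partial likelihood estimator under nested case control sampling

Claude

*Autonomous unpublished manuscript*

Goldstein and Zhang computed the effective information for the relative risk parameter in a highly stratified Cox model under nested case control sampling. They showed that, at the null, the maximum partial likelihood estimator (MPLE) becomes efficient as the strata grow. Their proof solves normal equations for two score operators and relies on a separate technical report for the differentiability of the model.

We give a short proof that differentiates the density of one individual and obtains the score of the sampled data by conditioning. The efficient score is then seen to be the partial likelihood score plus one orthogonal term. The argument requires only a finite mean for the stratum size, in place of a fifth moment, and needs none of the original positivity, boundedness or cohort size conditions. It also gives the lower bound for the baseline distribution.

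## 1. Introduction

When exposure is too costly to measure on a whole cohort, the nested case control design [13] records it only for each failure and for $m-1$ controls drawn from those still at risk. In the Cox model [4], where a covariate value $z$ multiplies an unknown baseline hazard by $e^{\theta z}$, the usual estimator of $\theta$ maximizes the partial likelihood

$$\prod \frac{e^{\theta Z_i}}{\sum_{j\in r}e^{\theta Z_j}}. \tag{1}$$

The product runs over the failures $i$, and $r$ consists of $i$ and its controls; see [5] for the asymptotic theory. With full cohort data the MPLE is efficient, as shown by Begun *et al.* [1]. Under sampling it can in general be improved; see Robins *et al.* [12] and Chen [3].

Goldstein and Zhang [7] identified a setting where no improvement is possible in the limit. One observes $n$ independent groups, each of random size $\eta$, up to the first failure, with no censoring and with the covariate distribution unknown. Their main result, Theorem 2.5 of [7], gives convolution and minimax bounds at $\theta=0$ with an explicit effective information. As the groups grow, this information tends to that of the MPLE,

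$$J=\frac{m-1}{m}\operatorname{Var}(Z).$$

The only earlier proof we know is theirs, and it has two substantial parts. The first, carried out in the report [6], establishes Hellinger differentiability of the density of the sampled data. That density contains a power of a mixture survival function, contributed by the unsampled individuals, and the side conditions of the theorem serve to control this factor [7, Section A.3]. The second part computes the adjoints of two score operators, inverts the information operators and solves the normal equations.

We avoid both calculations. For one individual, differentiability follows from the formula for the Hellinger distance between two exponential laws. It passes to the group because squared Hellinger distance is subadditive, and to the sampled data by the triangle inequality, so the mixture is never differentiated. Independence and exchangeability then show that the efficient score is

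$$(Z_i-\bar Z)-\bigl(\Lambda(T)-E\Lambda(T)\bigr)\sum_{j\in r}(Z_j-EZ),$$

where $\bar Z$ is the average of the sampled covariates, $T$ is the failure time and $\Lambda$ is the baseline cumulative hazard. The first term is the score of (1). The second vanishes as the groups grow, because the first failure then comes early.

The general tools are well known. The preservation of Hellinger differentiability under loss of data appears in Le Cam and Yang [8], van der Vaart [14] and Bickel *et al.* [2]; Pollard [11] gives its history. Conditional expectations of full data scores are used for the Cox model with missing covariates in [12] and by Nan *et al.* [10]. Upgrading pointwise convergence by a bound on norms is also a standard route to differentiability, as in [15, Lemma 7.6]. We prove the versions we need. The formulas for the scores, the least favorable directions and the bounds are due to [7]. Our contribution is the derivation and the weaker hypotheses. From the literature we use only the general Hájek–Le Cam theorems and Le Cam's lemmas on contiguity.

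Section 2 gives the framework and the main results. Section 3 proves differentiability, and Section 4 computes the bounds. The Appendix contains nothing specific to the Cox model: it converts the textbook form of the Hájek–Le Cam theorems to the conventions of [7].

## 2. Information bounds for the sampled Cox model

### 2.1. Scores and lower bounds

The data are $n$ independent observations from a density $f(\cdot\,;\theta,g,h)$. The parameter $\theta$ lies in $\Theta$, which may be either $\mathbb R$ or $[0,\infty)$. The baseline density $g$ is any density on $[0,\infty)$. As in [7], for fixed $\xi>0$ and $0<\theta_\xi<\theta_\kappa$, the covariate density $h$ lies in

$$\mathcal H=\{h: M_h(\theta)<\infty \text{ for } |\theta|<\theta_\kappa,\ \ M_h(\theta_\xi)+M_h(-\theta_\xi)<\xi\},\qquad M_h(\theta)=\int e^{\theta z}h(z)\,dz.$$

Fix a null point $(0,g,h)$ with density $f$, and let $E$ denote expectation there. Write $G$ for the distribution function of $g$, and set $\overline G=1-G$ and $\Lambda=-\log\overline G$. Let $Z$ have density $h$, and put $\mu=EZ$. Throughout, $\|\cdot\|$ is the $L^2$ norm for the relevant dominating measure.

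Densities $p_n$ have *score* $S$ at a density $p$ if

$$\bigl\|\sqrt n\,(\sqrt{p_n}-\sqrt p)-\tfrac12S\sqrt p\,\bigr\|\to0. \tag{2}$$

Here $n$ may tend to infinity through real values, so paths indexed by $\varepsilon=n^{-1/2}$ are included. Let

$$\mathcal A=\Bigl\{a:\int ag=0,\ \int a^2g<\infty\Bigr\},\qquad \mathcal B=\Bigl\{b:\int bh=0,\ \int b^2e^{\theta z}h<\infty\text{ for }|\theta|<\theta_\kappa\Bigr\}.$$

A sequence of parameters $(\theta_n,g_n,h_n)$ is *local, with direction* $(\tau,a,b)\in\Theta\times\mathcal A\times\mathcal B$, if $\sqrt n\,\theta_n\to\tau$, $g_n$ has score $a$ at $g$, and $h_n$ has score $b$ at $h$. The last convergence is required in $L^2(e^{\theta z}dz)$ for each $|\theta|<\theta_\kappa$. We write $f_n$ for the corresponding densities. The perturbations of [7] are $\alpha=a\sqrt g/2$ and $\beta=b\sqrt h/2$; the assumption there that they form subspaces forces them to vanish where $g$ and $h$ do.

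Every direction occurs. To see this, take $\varepsilon=n^{-1/2}$ in

$$\theta_\varepsilon=\varepsilon\tau,\qquad g_\varepsilon=\frac{(1+\varepsilon a/2)^2g}{1+\varepsilon^2\int a^2g/4},\qquad h_\varepsilon=\frac{(1+\varepsilon b/2)^2h}{1+\varepsilon^2\int b^2h/4}. \tag{3}$$

The required limits hold by dominated convergence, since $\bigl||1+u|-1\bigr|\le|u|$. Also $M_{h_\varepsilon}(\theta)\to M_h(\theta)$, so $h_\varepsilon\in\mathcal H$ for small $\varepsilon$. These paths do not enlarge the support of $h$, so $\mathcal H$ may also be restricted to bounded or to nonnegative covariates.

Suppose that along every local sequence $f_n$ has a score of the form

$$S=\tau S_0+Aa+Bb, \tag{4}$$

with $A$ and $B$ linear. The *effective information* is then

$$I_*=\inf_{a\in\mathcal A,\,b\in\mathcal B}E(S_0-Aa-Bb)^2.$$

Let $\nu$ be a function of the density with values in $C[0,T_0]$; the case $T_0=0$ gives a real parameter. An estimator $\hat\nu_n$ is *regular* if $\sqrt n(\hat\nu_n-\nu(f_n))$ has, under $f_n$, one and the same limit law for all local sequences. (We center at the moving parameter, as in [1]; the definition in [7] must be read this way.) A loss $\ell\ge0$ is *subconvex* if its sublevel sets are closed, convex and symmetric. Let $B_n(R)$ be the set of densities $f'$ in the model with $\sqrt n\|\sqrt{f'}-\sqrt f\|\le R$.

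We say that $\nu$ *obeys the lower bounds with* $\mathbb Z_*$ if the following two statements hold.

**(C)** The limit law of any regular estimator is that of $\mathbb Z_*+\mathbb W$, with $\mathbb W$ independent of $\mathbb Z_*$.

**(M)** For every subconvex $\ell$,

$$\lim_{R\to\infty}\liminf_{n\to\infty}\ \inf_{\hat\nu_n}\ \sup_{f'\in B_n(R)}E_{f'}\,\ell\bigl(\sqrt n(\hat\nu_n-\nu(f'))\bigr)\ge E\ell(\mathbb Z_*).$$

The infimum in (M) may include generalized procedures, that is, the closure of the randomized ones [9]. Statements (C) and (M) are the conclusions of Theorems 2.1–2.4 of [7]. The following classical result supplies them; see the Appendix.

**Theorem 2.1 (Hájek–Le Cam).** *Suppose (4) holds. Let $t\mapsto\psi_t$ be an $L^2$-continuous map from $[0,T_0]$ into the linear span of the scores such that, along every local sequence,*

$$\sqrt n\bigl(\nu(f_n)-\nu(f)\bigr)(t)\to E[\psi_tS]\qquad\text{uniformly in }t.$$

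*If $\mathbb Z_*$ is a continuous centered Gaussian process with covariance $E[\psi_s\psi_t]$, then $\nu$ obeys the lower bounds with $\mathbb Z_*$.*

### 2.2. Main results

A group has size $\eta\ge m$, with a fixed distribution $\varrho$. Given $\eta$, its members carry independent pairs $(T_j,Z_j)$, where $Z_j$ has density $h$ and $P(T_j>t\mid Z_j=z)=\overline G(t)^{e^{\theta z}}$. Let $i$ be the first member to fail, and let $T=T_i$. The set $r$ consists of $i$ and $m-1$ other members chosen uniformly at random. We observe $X=(\eta,i,r,T,Z_r)$, where $Z_r=(Z_j)_{j\in r}$. With $K_{\eta,m}=\binom{\eta-1}{m-1}^{-1}$, the density of $X$ is

$$K_{\eta,m}\,\varrho(\eta)\,e^{\theta z_i}g(t)\,\overline G(t)^{\sum_{j\in r}e^{\theta z_j}-1}\Bigl(\int\overline G(t)^{e^{\theta z}}h(z)\,dz\Bigr)^{\eta-m}\prod_{j\in r}h(z_j), \tag{5}$$

which is model (17) of [7].

Both $\theta$ and $G$ are functions of this density. Indeed, the density of $Z_i$ given $T=t$ is proportional to $\exp(\theta z-e^{\theta z}\Lambda(t))h(z)$. Comparing different times determines $\theta$ and, when $\theta\ne0$, also $\Lambda$. When $\theta=0$, the law of $T$ determines $G$.

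**Theorem 2.2.** *Suppose $\eta\ge m\ge1$ almost surely and $E\eta<\infty$. Then model (5) satisfies (4), the infimum defining the effective information is attained, and*

$$I_*=I_*^\varrho=\operatorname{Var}(Z)\Bigl(1-\frac1m\Bigr)+m\operatorname{Var}(Z)\Bigl(2\operatorname{Var}\Bigl(\frac1\eta\Bigr)+\Bigl[E\frac1\eta\Bigr]^2\Bigr). \tag{6}$$

*The parameter $\theta$ obeys the lower bounds with $\mathbb Z_*\sim\mathcal N(0,1/I_*^\varrho)$. If group sizes with laws $\varrho_k$ tend to infinity in probability, then $I_*^{\varrho_k}\to J$. For $m\ge2$ the MPLE is regular with limit law $\mathcal N(0,1/J)$ under every $\varrho$, and hence is efficient in the limiting model.*

This contains Theorem 2.5 of [7]. That theorem assumes in addition that $\eta\ge2$, that $E\eta^5<\infty$, and that one of three conditions holds: $\Theta=[0,\infty)$ with nonnegative covariates, bounded covariates, or $\eta\ge m+4$. The next result likewise contains Theorem 2.6 of [7].

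**Theorem 2.3.** *Under the same hypotheses, let $\overline G(T_0)>0$. Then the restriction of $G$ to $[0,T_0]$ obeys the lower bounds with a continuous centered Gaussian process having covariance*

$$K_*(s,t)=\overline G(s)\overline G(t)\Bigl(\int_0^{s\wedge t}\frac{dG(u)}{E[\eta\overline G(u)^{\eta+1}]}+\frac{\mu^2\Lambda(s)\Lambda(t)}{I_*^\varrho}\Bigr). \tag{7}$$

The asymptotic covariance of the Breslow estimator, as quoted in [7, (21)], is (7) with $J$ in place of $I_*^\varrho$. The difference between the two therefore vanishes as the groups grow.

## 3. The score of the sampled data

Fix a local sequence with direction $(\tau,a,b)$. A subscript $n$ indicates evaluation at $(\theta_n,g_n,h_n)$. To prove an $L^2$ limit it suffices to prove it along some subsequence of any given subsequence. We may therefore assume that $L^2$ limits already established also hold almost everywhere. We use the following form of the Riesz–Scheffé lemma.

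**Lemma 3.1.** *If $v_n\to v$ almost everywhere on $\{v\ne0\}$ and $\limsup\|v_n\|\le\|v\|<\infty$, then $\|v_n-v\|\to0$.*

**Proof.** Fatou's lemma gives $\liminf\|v_n+v\|^2\ge4\|v\|^2$. Now use $\|v_n-v\|^2=2\|v_n\|^2+2\|v\|^2-\|v_n+v\|^2$. $\square$

### 3.1. One individual

The pair $(T_j,Z_j)$ has density

$$q_n(t,z)=w_n^2\,g_n(t)h_n(z),\qquad w_n=\exp\bigl\{\tfrac12\theta_nz-\tfrac12(e^{\theta_nz}-1)\Lambda_n(t)\bigr\}.$$

At the null this density is $q=gh$.

**Lemma 3.2.** *The densities $q_n$ have score $\varphi(t,z)=\tau z(1-\Lambda(t))+a(t)+b(z)$ at $q$.*

**Proof.** Write

$$\sqrt n(\sqrt{q_n}-\sqrt q)=\sqrt n(\sqrt{g_n}-\sqrt g)\sqrt{h_n}+\sqrt g\,\sqrt n(\sqrt{h_n}-\sqrt h)+v_n,$$

where $v_n=\sqrt n(w_n-1)\sqrt{g_nh_n}$. The first two terms tend in $L^2$ to $a\sqrt q/2$ and $b\sqrt q/2$. Since $g_n\to g$ in $L^1$, we have $\Lambda_n(t)\to\Lambda(t)$ wherever $\overline G(t)>0$. Hence

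$$v_n\to v=\tfrac12\tau z(1-\Lambda(t))\sqrt q\qquad\text{almost everywhere on }\{q>0\}.$$

It remains to compare norms. Under $g_n$ the variable $\Lambda_n(t)$ is standard exponential. So for fixed $z$, with $x=\theta_nz$, we have $\int w_n^2g_n\,dt=1$ and

$$\int w_ng_n\,dt=\int_0^\infty e^{x/2}e^{-(e^x+1)u/2}\,du=\frac1{\cosh(x/2)}\ge e^{-x^2/8}\ge1-\frac{x^2}8.$$

Thus $\int(w_n-1)^2g_n\,dt\le x^2/4$, and

$$\|v_n\|^2\le\tfrac14n\theta_n^2\int z^2h_n\,dz\to\tfrac14\tau^2EZ^2=\|v\|^2.$$

The second moments converge because $h_n\to h$ in $L^1$ and $\int\cosh(\theta_\xi z)h_n\,dz<\xi/2$. Lemma 3.1 completes the proof. $\square$

### 3.2. One group

The complete data for a group are $\eta$, all the pairs $(T_j,Z_j)$, and $r$. On the set where $r$ has size $m$ and contains the first failure, their density is

$$p_n=K_{\eta,m}\,\varrho(\eta)\prod_{j\le\eta}q_n(t_j,z_j).$$

Let $p$ be the same density at the null.

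**Lemma 3.3.** *The densities $p_n$ have score $\tilde S=\sum_{j\le\eta}\varphi(T_j,Z_j)$ at $p$.*

**Proof.** By Lemma 3.2 and the product rule, $\sqrt n(\sqrt{p_n}-\sqrt p)\to\tilde S\sqrt p/2$ almost everywhere. Put $\omega_n=\int\sqrt{q_nq}\in[0,1]$. Since $1-\omega^k\le k(1-\omega)$ on $[0,1]$,

$$n\|\sqrt{p_n}-\sqrt p\|^2=2nE[1-\omega_n^\eta]\le E\eta\cdot n\|\sqrt{q_n}-\sqrt q\|^2\to\tfrac14E\eta\int\varphi^2q.$$

The limit equals $E\tilde S^2/4$, because given $\eta$ the summands of $\tilde S$ are independent and centered. Apply Lemma 3.1. $\square$

### 3.3. The observed data

**Lemma 3.4.** *The densities $f_n$ have score $S=E[\tilde S\mid X]$ at $f$.*

**Proof.** Write the complete data as $(x,y)$, where $x$ is the observation and $y$ lists the unobserved times and covariates. For fixed $x$, let $\|\cdot\|_x$ be the $L^2$ norm in $y$. Then $\sqrt{f_n(x)}=\|\sqrt{p_n}\|_x$. Set $\varepsilon=n^{-1/2}$ and

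$$F_\varepsilon(x)=\bigl\|(1+\tfrac12\varepsilon\tilde S)\sqrt p\,\bigr\|_x=\sqrt{f(x)}\,\bigl(1+\varepsilon S(x)+\tfrac14\varepsilon^2E[\tilde S^2\mid X=x]\bigr)^{1/2}.$$

The triangle inequality for $\|\cdot\|_x$, squared and integrated over $x$, gives

$$\|\sqrt{f_n}-F_\varepsilon\|\le\bigl\|\sqrt{p_n}-(1+\tfrac12\varepsilon\tilde S)\sqrt p\,\bigr\|,$$

and the right side is $o(\varepsilon)$ by Lemma 3.3. Next, $(F_\varepsilon-\sqrt f)/\varepsilon\to S\sqrt f/2$ pointwise. By the triangle inequality again, this quotient is bounded in absolute value by $\|\tilde S\sqrt p\|_x/2$, which is square integrable in $x$. Dominated convergence now gives (2). $\square$

The conditional expectation is easily evaluated. At the null, given $X$, the unobserved covariates have density $h$. Independently of them, each $T_j$ with $j\ne i$ has the law $G$ conditioned to exceed $T$. By the lack of memory of the exponential law, $E[1-\Lambda(T_j)\mid X]=-\Lambda(T)$. Therefore (4) holds, with $D=\sum_{j\in r}(Z_j-\mu)$ and

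$$S_0=Z_i-\mu-\Lambda(T)D+\mu\bigl(1-\eta\Lambda(T)\bigr), \tag{8}$$

$$Aa=a(T)+\frac{\eta-1}{\overline G(T)}\int_T^\infty a\,dG,\qquad Bb=\sum_{j\in r}b(Z_j). \tag{9}$$

## 4. Calculation of the bounds

We use two facts about the null distribution. The $m$ sampled covariates are i.i.d. with density $h$ and independent of $(\eta,T)$. The variable $\eta\Lambda(T)$, being $\eta$ times the minimum of $\eta$ standard exponentials, is standard exponential and independent of $\eta$. In particular,

$$\gamma:=E\Lambda(T)=E\frac1\eta,\qquad \operatorname{Var}\Lambda(T)=2E\frac1{\eta^2}-\gamma^2=2\operatorname{Var}\Bigl(\frac1\eta\Bigr)+\gamma^2. \tag{10}$$

### 4.1. The relative risk parameter

**Proof of Theorem 2.2.** *The efficient score.* Let

$$\hat a=\mu(1-\Lambda)\in\mathcal A,\qquad \hat b(z)=(1/m-\gamma)(z-\mu)\in\mathcal B.$$

By (9), $A\hat a=\mu(1-\eta\Lambda(T))$ and $B\hat b=(1/m-\gamma)D$. Subtracting these from (8) gives

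$$S_*:=S_0-A\hat a-B\hat b=U-V,\qquad U=Z_i-\bar Z,\quad V=(\Lambda(T)-\gamma)D.$$

By exchangeability, $U$ is orthogonal to every square integrable function of $(\eta,T,Z_r)$ that is symmetric in the sampled covariates. In particular it is orthogonal to $Aa$, $Bb$ and $V$. The term $V$ is orthogonal to $Aa$, because $D$ is centered and independent of $(\eta,T)$. It is orthogonal to $Bb$, because $\Lambda(T)-\gamma$ is centered and independent of the covariates.

So $S_*$ is orthogonal to every $Aa+Bb$. The infimum defining $I_*$ is therefore attained at $(\hat a,\hat b)$, and

$$I_*=EU^2+EV^2=J+m\operatorname{Var}(Z)\operatorname{Var}\Lambda(T).$$

By (10) this is (6). Moreover, $0<I_*-J\le2m\operatorname{Var}(Z)E\eta^{-2}$, and the right side tends to zero when $\eta\to\infty$ in probability.

*The lower bounds.* Every score can be written as

$$S=\tau S_*+A(a+\tau\hat a)+B(b+\tau\hat b). \tag{11}$$

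Hence $E[S_*S]=\tau I_*$ and $E[US]=\tau J$. Since $\sqrt n\,\theta_n\to\tau$, Theorem 2.1 applies to $\theta$ with $\psi=S_*/I_*$, whose variance is $1/I_*$.

*The MPLE.* Let $m\ge2$, and let $\hat\theta_n$ maximize (1) over the extended real line. The logarithmic derivative of one factor of (1) is

$$u(\theta)=Z_i-\frac{\sum_{j\in r}Z_je^{\theta Z_j}}{\sum_{j\in r}e^{\theta Z_j}},\qquad u(0)=U.$$

Here $-u'(\theta)$ is the variance of the sampled covariates under weights proportional to $e^{\theta Z_j}$. It is almost surely positive, continuous in $\theta$, and at most $\sum_{j\in r}Z_j^2$, and its mean at $\theta=0$ is $J$. Let $U_n(\theta)$ be the sum of $u(\theta)$ over the $n$ groups. For fixed $x$, dominated convergence and the law of large numbers give, under $f$,

$$n^{-1/2}U_n(x/\sqrt n)=n^{-1/2}U_n(0)-xJ+o_p(1).$$

When $f_n$ has score $S$, the laws of the sample under $f_n$ are contiguous to those under $f$, and $n^{-1/2}U_n(0)$ converges under $f_n$ to $\mathcal N(E[US],EU^2)=\mathcal N(\tau J,J)$. This is Le Cam's third lemma; see [16, Lemma 3.10.11] and [15, Example 6.7]. As $U_n$ is strictly decreasing,

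$$P_{f_n}(\sqrt n\,\hat\theta_n\le x)=P_{f_n}\bigl(U_n(x/\sqrt n)\le0\bigr)\to\Phi\bigl(\sqrt J(x-\tau)\bigr),$$

with $\Phi$ the standard normal distribution function. Thus the MPLE is regular with limit law $\mathcal N(0,1/J)$.

This law is the limit of the normal factors $\mathcal N(0,1/I_*^{\varrho_k})$ in (C). Its expected loss is also the limit of the bounds in (M), by Fatou's lemma and the inequality $I_*^{\varrho_k}\ge J$. This is efficiency in the limiting model, in the sense of [7]. $\square$

### 4.2. The baseline distribution

**Proof of Theorem 2.3.** Along a local sequence, $\sqrt n(g_n-g)\to ag$ in $L^1$. So $\sqrt n(G_n-G)(t)\to\int_0^ta\,dG$ uniformly in $t$, and we must represent this limit as $E[\psi_tS]$.

As in [1], we pass from the density to the hazard. For $a\in\mathcal A$ define, on $\{\overline G>0\}$,

$$C(u)=\frac1{\overline G(u)}\int_0^ua\,dG,\qquad c=a+C.$$

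Then $dC=c\,d\Lambda$. Since $\int a\,dG=0$, (9) becomes $Aa=c(T)-\eta C(T)$. For $a=\hat a$ we have $C=\mu\Lambda$.

Let $Y(u)=E[\eta\overline G(u)^\eta]$, which is bounded away from zero on $[0,T_0]$. For $t\le T_0$ set

$$c_t=\frac{\mathbf 1_{[0,t]}}Y,\qquad C_t(u)=\int_0^uc_t\,d\Lambda,\qquad a_t=c_t-C_t.$$

These functions are bounded, and $d(\overline GC_t)=a_t\,dG$. It follows that $a_t\in\mathcal A$, and that its associated pair is $(c_t,C_t)$.

Given $\eta=k$, the law of $T$ is $k\overline G^k\,d\Lambda$, and

$$(c-kC)(c_t-kC_t)\,k\overline G^k\,d\Lambda=k\,cc_t\overline G^k\,d\Lambda-k^2\,d(CC_t\overline G^k).$$

The last term integrates to zero, because $C_t$ is bounded and $C\overline G$ vanishes at both ends of the range. Averaging over $\eta$ gives

$$E[Aa\cdot Aa_t]=\int cc_tY\,d\Lambda=C(t). \tag{12}$$

Also, $Aa_t$ is orthogonal to $S_*$ and, by independence, to every $Bb$. So (11) and (12) give $E[Aa_t\cdot S]=C(t)+\tau\mu\Lambda(t)$. Therefore

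$$\psi_t=\overline G(t)\bigl(Aa_t-\mu\Lambda(t)S_*/I_*\bigr)\qquad\text{satisfies}\qquad E[\psi_tS]=\overline G(t)C(t)=\int_0^ta\,dG.$$

By (12), $E[Aa_s\cdot Aa_t]=\int_0^{s\wedge t}d\Lambda/Y$, and hence $E[\psi_s\psi_t]=K_*(s,t)$. This function is continuous. It is the covariance of the continuous Gaussian process

$$\overline G(t)\Bigl\{W\Bigl(\int_0^t\frac{d\Lambda}Y\Bigr)+\frac{\mu\Lambda(t)}{\sqrt{I_*}}N\Bigr\},$$

where $W$ is a Brownian motion and $N$ is an independent standard normal variable. Theorem 2.1 now applies. $\square$

## Appendix

We deduce Theorem 2.1 from the following result, which is Theorems 25.20 and 25.21 of [15].

**Theorem A.1.** *Let $\mathcal S$ be a convex cone. For each $S\in\mathcal S$ let $f_{\varepsilon,S}$, $\varepsilon\downarrow0$, be a path of densities with score $S$ at $f$. Let $\nu$ be an $\mathbb R^d$-valued functional with*

$$\varepsilon^{-1}\bigl(\nu(f_{\varepsilon,S})-\nu(f)\bigr)\to E[\psi S]\qquad\text{for all }S\in\mathcal S,$$

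*where the coordinates of $\psi$ lie in the closed linear span of $\mathcal S$. Let $N\sim\mathcal N(0,E\psi\psi^{\mathsf T})$, and take $\varepsilon=n^{-1/2}$.*

(a) *The limit law of an estimator that is regular along these paths is a convolution with the law of $N$.*

(b) *For any estimator sequence and any subconvex $\ell$,*

$$\sup_F\ \liminf_{n\to\infty}\ \max_{S\in F}E_{f_{\varepsilon,S}}\,\ell\bigl(\sqrt n(\hat\nu_n-\nu(f_{\varepsilon,S}))\bigr)\ge E\ell(N),$$

*where $F$ ranges over the finite subsets of $\mathcal S$.*

We use the paths (3). Their scores (4) form a convex cone for either choice of $\Theta$.

### A.1. The convolution bound

For a real parameter, (C) is part (a). For a process, apply (a) to each finite set of times. The residual laws are unique, since a normal characteristic function has no zeros, and so they are consistent. They define a process $\mathbb W$ on the rational times, which we take independent of $\mathbb Z_*$. On those times $\mathbb Z_*+\mathbb W$ has the law of the limit process. Both $\mathbb Z_*+\mathbb W$ and $\mathbb Z_*$ then have uniformly continuous paths, so $\mathbb W$ extends continuously to $[0,T_0]$. This proves (C).

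### A.2. The minimax bound

We first simplify the loss. Subtracting a constant, assume $\ell(0)=0$. For each rational $\lambda>0$, the Hahn–Banach theorem and separability express $\{\ell\le\lambda\}$ as a countable intersection of sets $\{|L(x)|\le1\}$, with $L$ a bounded linear functional. Thus $\ell$ is the supremum of the countably many functions

$$\lambda\min\{1,k(|L(x)|-1)^+\},\qquad k=1,2,\dots.$$

A finite maximum of these is a bounded, Lipschitz, subconvex function of finitely many linear functionals. By monotone convergence, we may therefore assume that $\nu$ is $\mathbb R^d$-valued and that $\ell$ is bounded and Lipschitz.

We claim that for each $\delta>0$ there is a finite $F\subset\mathcal S$ for which the $\liminf$ of the minimax risk over $F$ is at least $E\ell(N)-\delta$. Suppose not, and take finite sets $F_k$ increasing to a dense subset of $\mathcal S$. There are then sample sizes $n_1<n_2<\cdots$ and estimators $\hat\nu_{n_k}$ with risk below $E\ell(N)-\delta$ on $F_k$.

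The risks at $S$ and $S'$ differ by at most a constant times $(E(S-S')^2)^{1/2}+o(1)$. This is because $\ell$ is bounded and Lipschitz, and the $L^1$ distance between the laws of the two samples is at most $2\sqrt n\|\sqrt{f_{\varepsilon,S}}-\sqrt{f_{\varepsilon,S'}}\|$. So the $\limsup$ of the risk along $n_k$ is at most $E\ell(N)-\delta$ for every $S\in\mathcal S$. This contradicts (b) and proves the claim.

Randomized estimators are covered by adjoining an independent uniform variable to each observation. Passing to their closure does not lower the minimax risk over a finite set when the loss is bounded and continuous. Finally, if $R>\max_{S\in F}(ES^2)^{1/2}/2$, then the densities indexed by $F$ lie in $B_n(R)$ for all large $n$. Letting $\delta\downarrow0$ gives (M). $\square$
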